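\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\Nbhd}{\mathbf{N}}
\newcommand{\pI}{\mathrm{I}}
\newcommand{\pII}{\mathrm{II}}
\newcommand{\Cho}{\mathrm{G}^s}
\newcommand{\fCho}{f\mathrm{G}^s}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\SFC}{f\mathrm{SC}}
\newcommand{\Gd}{G^\kappa_\delta}
\newcommand{\Fs}{F^\kappa_\sigma}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\markdef}[1]{\textbf{#1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\leng}{lh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
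\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newenvironment{enuma}{\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumn}{\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumr}{\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]}{\end{enumerate}}

\begin{document}

\title{Generalized Polish spaces without additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. Agostini, Motto Ros
and Schlicht identified the $\kappa$-additive strong fair $\kappa$-Choquet spaces with the
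closed (equivalently, $\Gd$) subspaces of the generalized Baire space. We remove the
additivity hypothesis. There is a strong $\kappa$-Choquet space, obtained by weakening the
topology of the generalized Baire space, whose closed (equivalently, $\Gd$) subspaces are, up
to homeomorphism, exactly the strong fair $\kappa$-Choquet spaces. These are also the regular
spaces of weight at most $\kappa$ which are absolutely $\Gd$. We further characterize the
strong $\omega_1$-Choquet spaces, and show that every nonempty $\kappa$-perfect strong
$\kappa$-Choquet space contains a closed continuous injective image of the generalized Cantor
space if and only if $\kappa$ is not weakly compact. This answers questions
from~\cite{AMS,CS}.
\end{abstract}

\maketitle

\section{Introduction}

Generalized descriptive set theory studies definable sets when the role of $\omega$ is taken
by an uncountable cardinal $\kappa$ satisfying $\kappa^{<\kappa}=\kappa$. Its basic objects
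are the \markdef{generalized Baire space} $\pre{\kappa}{\kappa}$, with the topology generated
by the sets
\[
\Nbhd_s=\{x\in\pre{\kappa}{\kappa}\mid s\subseteq x\}\qquad(s\in\pre{<\kappa}{\kappa}),
\]
and its subspace $\pre{\kappa}{2}$, the \markdef{generalized Cantor space}. Both are
\markdef{$\kappa$-additive}: any intersection of fewer than $\kappa$ open sets is open.

The classical theory applies to all Polish spaces, and these can be recognized in several
ways: by a complete metric, by the strong Choquet game, by being absolutely $G_\delta$, or by
admitting a closed embedding into $\pre{\omega}{\mathbb{R}}$. Playing the strong Choquet game
for $\kappa$ rounds leads to two generalizations. The first is the class of $\SC_\kappa$-spaces
of Coskey and Schlicht~\cite{CS}, and the second is the larger class of $\SFC_\kappa$-spaces of
Agostini, Motto Ros and Schlicht~\cite{AMS}. The central result of the latter paper,
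\cite[Theorem 2.20]{AMS}, recovers the classical equivalences \emph{in the presence of
$\kappa$-additivity}.\footnote{Results from~\cite{AMS} and~\cite{CS} are numbered as in the
arXiv versions.} It says that a space is a $\kappa$-additive $\SFC_\kappa$-space if and only if
it has weight $\leq\kappa$ and a complete metric with values in an ordered group $\GG$ of
degree $\kappa$, if and only if it is homeomorphic to a $\Gd$ subset of
$\pre{\kappa}{\kappa}$, if and only if it is homeomorphic to a closed one. The theory is
carried over to singular cardinals in~\cite{Ago}, a direction which we do not pursue.

Additivity is a strong requirement. It excludes the real line, the cube
$\pre{\kappa}{[0,1]}$, the ordinal $\omega_1$ and every infinite compact space, although all
locally compact spaces of weight $\leq\kappa$ are $\SC_\kappa$. The results of~\cite{AMS,CS}
describe such spaces up to $\kappa$-Borel isomorphism, but say much less about their topology.
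To our knowledge, the best result of this kind is that an $\SFC_\kappa$-subspace of a space of
weight $\leq\kappa$ is an intersection of $\kappa$-many $\Fs$
sets~\cite[Corollary 5.4]{AMS}. Whether it must be $\Gd$ is~\cite[Question 5.5]{AMS}, and
whether there is a universal $\SC_\kappa$-space is~\cite[Question 3.9]{CS}.

Our goal is to prove the characterization theorem with no additivity assumption, answering both
questions positively. We construct an $\SC_\kappa$-space $\UU$ which becomes
$\pre{\kappa}{\kappa}$ when intersections of fewer than $\kappa$ open sets are declared open
(Theorem~\ref{thm:U}). Our main result, Theorem~\ref{thm:main}, states that the
$\SFC_\kappa$-spaces are exactly the closed subspaces of $\UU$, exactly its $\Gd$ subspaces,
and exactly the absolutely $\Gd$ spaces of weight $\leq\kappa$. Metrics are no longer
available, and their place is taken by Frol\'ik's complete families of open covers~\cite{Fro}.
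It also turns out that in the fair game a winning strategy can always be replaced by a winning
tactic.

We then turn to $\SC_\kappa$-spaces. For $\kappa=\omega_1$ they are the closed subspaces of
$\UU$ which are strong Choquet in the classical sense (Theorem~\ref{thm:SC}); for larger
$\kappa$ our description of them still involves a transfinite game. We also decide when
additivity can be dropped from the perfect set theorem~\cite[Theorem 3.6]{AMS}, in the form
asked for in~\cite[Question 3.2]{CS}. For $\SC_\kappa$-spaces this is possible exactly when
$\kappa$ is not weakly compact (Theorem~\ref{thm:perfect}). Finally, we observe that
\cite[Question 5.18]{AMS}, on complete uniformizability, has a negative answer.

\section{Polish-like spaces without additivity}

\subsection{Spaces, games, and covers}

We work in $\mathsf{ZFC}$, and $\kappa$ is an uncountable cardinal with
$\kappa^{<\kappa}=\kappa$. By a \markdef{space} we mean a regular Hausdorff topological space,
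and filters are always proper. A set is $\Gd$ if it is an intersection of $\leq\kappa$ open
sets, and $\Fs$ if its complement is $\Gd$. By regularity, in a space of weight $\leq\kappa$
open sets are $\Fs$ and closed sets are $\Gd$. A space is \markdef{$\kappa$-Lindel\"of} if every
open cover has a subcover of size $<\kappa$. It is \markdef{$\kappa$-perfect} if no singleton is
an intersection of fewer than $\kappa$ open sets.

Two players $\pI$ and $\pII$ play on a space $X$ as follows. For $\alpha\leq\kappa$, let
$P_\alpha$ be the intersection of the sets played before round $\alpha$, with $P_0=X$. In round
$\alpha<\kappa$, player $\pI$ chooses a relatively open $U_\alpha\subseteq P_\alpha$ and a
point $x_\alpha\in U_\alpha$. Player $\pII$ replies with a relatively open
$V_\alpha\subseteq U_\alpha$ containing $x_\alpha$. The run \markdef{stops early} if
$P_\gamma=\emptyset$ for some limit $\gamma<\kappa$. In the game $\Cho_\kappa(X)$, player
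$\pII$ wins if the run does not stop early and $P_\kappa\neq\emptyset$. In the fair game
$\fCho_\kappa(X)$, player $\pII$ wins if the run stops early or $P_\kappa\neq\emptyset$. A
strategy for $\pII$ is \markdef{safe} if no run following it stops early. It is a
\markdef{tactic} if $V_\alpha$ depends only on the pair $(U_\alpha,x_\alpha)$.

\begin{definition}[\cite{CS,AMS}]
A space $X$ of weight $\leq\kappa$ is \markdef{strong $\kappa$-Choquet} ($\SC_\kappa$) if
$\pII$ has a winning strategy in $\Cho_\kappa(X)$. It is \markdef{strong fair
$\kappa$-Choquet} ($\SFC_\kappa$) if $\pII$ has a winning strategy in $\fCho_\kappa(X)$. The
empty space belongs to both classes.
\end{definition}

We write $X_\kappa$ for the set $X$ with the topology generated by the intersections of fewer
than $\kappa$ open sets. We will use the following known results, none of which is needed for
the equivalences in Theorem~\ref{thm:main}.

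\begin{fact}\label{fact}\
\begin{enumn}
\item If $X$ is an $\SC_\kappa$-space, then $X_\kappa$ is a $\kappa$-additive
$\SC_\kappa$-space \cite[Proposition 2.32 and its proof]{AMS}.
\item A nonempty $\kappa$-additive $\SC_\kappa$-space whose $\kappa$-Lindel\"of subsets all
have empty interior is homeomorphic to $\pre{\kappa}{\kappa}$ \cite[Theorem 3.9]{AMS}.
\item If $\kappa$ is not weakly compact, then a nonempty $\kappa$-additive $\SC_\kappa$-space
without isolated points is homeomorphic to $\pre{\kappa}{2}$ \cite[Theorem 3.13]{AMS}.
\item If $\kappa$ is weakly compact, then $\pre{\kappa}{2}$ is $\kappa$-Lindel\"of
\cite[Theorem 5.6]{MR}.
\end{enumn}
\end{fact}

The next notion imitates the covers of a complete metric space by balls of prescribed radii.

\begin{definition}
Let $(\U_\alpha)_{\alpha<\kappa}$ be a sequence of open covers of $X$. A filter on $X$ is
\markdef{Cauchy} for this sequence if it contains a member of each $\U_\alpha$. The sequence is
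a \markdef{complete system} if all its Cauchy filters converge.
\end{definition}

A complete system remains complete if we refine its covers or add $\leq\kappa$ new ones. The
notion is essentially due to Frol\'ik~\cite{Fro}, whose version only asks for cluster points. By
the following lemma, this makes no difference for the existence of complete systems on spaces
of weight $\leq\kappa$.

\begin{lemma}\label{lem:sep}
Every space $X$ of weight $\leq\kappa$ has open covers $\Sep_\alpha$, $\alpha<\kappa$, such
that:
\begin{enumn}
\item if $x\neq y$, then for some $\alpha$ no member of $\Sep_\alpha$ contains both $x$ and $y$;
\item a filter which is Cauchy for $(\Sep_\alpha)_{\alpha<\kappa}$ converges to each of its
cluster points.
\end{enumn}
\end{lemma}

\begin{proof}
Take the covers $\{C,X\setminus\cl(D)\}$, where $C$ and $D$ range over a basis of size
$\leq\kappa$ and $\cl(D)\subseteq C$. For (1), choose $C$ and $D$ with $x\in D$ and
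$y\notin C$. For (2), let $x$ be a cluster point and let $C\ni x$ be basic. Choose a basic
$D\ni x$ with $\cl(D)\subseteq C$. The filter cannot contain $X\setminus\cl(D)$, so it contains
$C$.
\end{proof}

\begin{lemma}\label{lem:Gdelta}
If $X$ has a complete system, then so does each $\Gd$ subspace $Y\subseteq X$.
\end{lemma}

\begin{proof}
Write $Y=\bigcap_{\alpha<\kappa}O_\alpha$ with each $O_\alpha$ open. Take the traces on $Y$ of
the given covers, together with the covers
\begin{equation}\label{eq:W}
\{W\cap Y\mid W\text{ is open in }X\text{ and }\cl_X(W)\subseteq O_\alpha\}
\qquad(\alpha<\kappa).
\end{equation}
A Cauchy filter on $Y$ generates a Cauchy filter on $X$, which converges to some $x$. The
covers~\eqref{eq:W} ensure that $x\in O_\alpha$ for all $\alpha$, so $x\in Y$.
\end{proof}

\begin{lemma}\label{lem:tactic}
If $X$ has a complete system, then $\pII$ has a winning tactic in $\fCho_\kappa(X)$.
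\end{lemma}

\begin{proof}
Let $(\U_\alpha)_{\alpha<\kappa}$ be complete. For nonempty $U\subseteq X$, let $\rho(U)$ be the
least $\alpha$ such that $U$ is contained in no member of $\U_\alpha$, and let $\rho(U)=\kappa$
if there is no such $\alpha$. Shrinking $U$ cannot decrease $\rho(U)$. Recall that $U$ is
locally closed if $\cl(U)\setminus U$ is closed. Player $\pII$ answers $(U,x)$ with
$V=U\cap W$, where $W$ is an open neighborhood of $x$ such that:
\begin{enumr}
\item if $\rho(U)<\kappa$, then $W$ is contained in a member of $\U_{\rho(U)}$;
\item if $U$ is locally closed, then $\cl(W)$ is disjoint from $\cl(U)\setminus U$, and hence
$\cl(V)\subseteq U$.
\end{enumr}

Consider a run following this tactic which does not stop early. By induction, all sets played
are locally closed. Indeed, relatively open subsets of locally closed sets are locally closed,
and for limit $\gamma\leq\kappa$ the inclusions
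$\cl(V_{\alpha+1})\subseteq U_{\alpha+1}\subseteq V_\alpha$ show that
$P_\gamma=\bigcap_{\alpha<\gamma}\cl(V_\alpha)$ is closed.

By (i), either $\rho(V_\alpha)>\rho(U_\alpha)$ or $\rho(V_\alpha)=\kappa$. So by induction
$\rho(V_\alpha)>\alpha$, and $V_\alpha$ is contained in a member of $\U_\alpha$. Thus the sets
$V_\alpha$ generate a Cauchy filter. Its limit belongs to
$\bigcap_{\alpha<\kappa}\cl(V_\alpha)=P_\kappa$.
\end{proof}

\begin{lemma}\label{lem:safe}
If $X$ has a complete system and $\pII$ has a safe strategy, then $\pII$ has a winning strategy
in $\Cho_\kappa(X)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be safe, and let $\tau$ be the tactic from Lemma~\ref{lem:tactic}. In round
$\alpha$, player $\pII$ computes the reply $V'_\alpha$ of $\sigma$ to
$\langle(U_\beta,x_\beta)\mid\beta\leq\alpha\rangle$ and plays
$V_\alpha=\tau(V'_\alpha,x_\alpha)$. Each set in the chain
$U_\alpha\supseteq V'_\alpha\supseteq V_\alpha\supseteq U_{\alpha+1}$ is relatively open in the
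previous one. Hence the moves $(U_\alpha,x_\alpha),V'_\alpha$ form a run following $\sigma$,
and the moves $(V'_\alpha,x_\alpha),V_\alpha$ form a run following $\tau$. At limit stages both
have the same intersections as the actual run. The first shows that the actual run does not
stop early, and the second that $P_\kappa\neq\emptyset$.
\end{proof}

\subsection{A universal space}

Let $S$ be the set of finite sequences of elements of $\{+,-\}\times\kappa$, and let $e$ be the
empty sequence. For $s\in S$ and $i<\kappa$, we write $s^{+i}$ and $s^{-i}$ for the immediate
successors $s\conc(+,i)$ and $s\conc(-,i)$. One should think of $s$ as a name for an open set.
The $s^{+i}$ name open sets which cover it, and $s^{-i}$ names a witness to the fact that the
closure of $s^{+i}$ stays inside $s$.

\begin{definition}
Let $\UU$ be the set of all $u\subseteq S$ such that for all $s\in S$ and $i<\kappa$:
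\begin{enumerate}[label={\upshape(U\arabic*)},leftmargin=3pc]
\item $s\in u$ if and only if $s^{+j}\in u$ for some $j<\kappa$;
\item $s^{+i}$ and $s^{-i}$ do not both belong to $u$;
\item $s\in u$ or $s^{-i}\in u$.
\end{enumerate}
We endow $\UU$ with the topology generated by the sets $[s]=\{u\in\UU\mid s\in u\}$. For
$p\subseteq S$ we put $M_p=\{u\in\UU\mid p\subseteq u\}$, so that the sets $M_p$ with $p$
finite form a basis.
\end{definition}

The three conditions say that
\begin{equation}\label{eq:rel}
[s]=\bigcup_{j<\kappa}[s^{+j}],\qquad [s^{+i}]\cap[s^{-i}]=\emptyset,\qquad
[s]\cup[s^{-i}]=\UU.
\end{equation}
In particular $\cl([s^{+i}])\subseteq\UU\setminus[s^{-i}]\subseteq[s]$, so $\UU$ is regular. It
is clearly $T_0$, hence Hausdorff, and it has weight $\leq\kappa$.

\begin{lemma}\label{lem:Ucomplete}
The space $\UU$ has a complete system.
\end{lemma}

\begin{proof}
For $s\in S$ and $i<\kappa$, consider the family of all $[t^{+k}]$, where $k<\kappa$ and $t$ is
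either $s^{-i}$ or one of the $s^{+j}$. By~\eqref{eq:rel} it covers $\UU$. Let $\F$ be Cauchy
for these $\kappa$-many covers, and set
\[
u=\{s\in S\mid [s^{+k}]\in\F\text{ for some }k<\kappa\}.
\]
Then $s\in u$ implies $[s]\in\F$. So $\F$ converges to $u$, provided that $u\in\UU$. The same
implication gives (U2) and the right-to-left direction of (U1). Since $\F$ is Cauchy, for all
$s$ and $i$ we have
\begin{equation}\label{eq:alt}
s^{-i}\in u\quad\text{or}\quad s^{+j}\in u\text{ for some }j<\kappa,
\end{equation}
and (U3) follows. Finally, let $s\in u$, say $[s^{+i}]\in\F$. Then $[s^{-i}]\notin\F$, so
$s^{-i}\notin u$. By~\eqref{eq:alt}, some $s^{+j}$ belongs to $u$.
\end{proof}

Call $p\subseteq S$ \markdef{coherent} if $s^{+i}\in p$ implies that $s\in p$ and
$s^{-i}\notin p$.

\begin{lemma}\label{lem:ext}\
\begin{enumn}
\item Every coherent $p$ of size $<\kappa$ is contained in some $u\in\UU$. Moreover, $u$ can be
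chosen so that whenever some $s^{+i}$ is in $p$, the sets $u$ and $p$ contain the same
immediate successors of $s$.
\item If $|p|<\kappa$ and $M_F\neq\emptyset$ for all finite $F\subseteq p$, then
$M_p\neq\emptyset$.
\end{enumn}
\end{lemma}

\begin{proof}
(1) We put $e$ in $u$ and decide membership in $u$ by recursion on length, making sure that
every element of $p$ is put in $u$. Suppose that $s$ has been decided. If $s\notin u$, then
$s\notin p$, so no $s^{+i}$ is in $p$. We put all the $s^{-i}$ in $u$ and leave out all the
$s^{+i}$. If $s\in u$, we put in $u$ the immediate successors of $s$ which belong to $p$. If
none of them has the form $s^{+i}$, we also add one $s^{+j}$ such that $s^{-j}\notin p$; this is
possible because $|p|<\kappa$. In both cases (U1)--(U3) hold at $s$.

(2) Let $p^*$ be the closure of $p$ under the operation $s^{+i}\mapsto s$. Then
$|p^*|<\kappa$. By (U1), every finite subset of $p^*$ is contained in an element of $\UU$. So
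$p^*$ is coherent by (U2), and (1) applies.
\end{proof}

\begin{theorem}\label{thm:U}
The space $\UU$ is an $\SC_\kappa$-space, and $\UU_\kappa$ is homeomorphic to
$\pre{\kappa}{\kappa}$.
\end{theorem}

\begin{proof}
For the first assertion, by Lemmas~\ref{lem:safe} and~\ref{lem:Ucomplete} we only need a safe
strategy. In round $\alpha$, let $\pII$ choose a finite $F_\alpha\subseteq x_\alpha$ with
$P_\alpha\cap M_{F_\alpha}\subseteq U_\alpha$ and play $P_\alpha\cap M_{F_\alpha}$. For limit
$\gamma<\kappa$ we then have $P_\gamma=M_p$, where $p=\bigcup_{\alpha<\gamma}F_\alpha$. Each
finite subset of $p$ is contained in some $x_\alpha$, so $P_\gamma\neq\emptyset$ by
Lemma~\ref{lem:ext}(2).

By Lemma~\ref{lem:ext}(1) we have $\UU\neq\emptyset$. By Fact~\ref{fact}(1) and (2), it remains
to check that $\kappa$-Lindel\"of subsets of $\UU_\kappa$ have empty interior. Every nonempty
open subset of $\UU_\kappa$ contains a nonempty $M_p$ with $|p|<\kappa$, and after replacing
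$p$ with $p^*$ we may assume that $p$ is coherent. Choose $j<\kappa$ such that no element of
$p$ extends $e^{+j}$ or $e^{-j}$, and put $t=e^{+j}$. For each $i<\kappa$ the set
$p\cup\{e,t,t^{+i}\}$ is coherent. Hence there is $u_i\in M_p$ which contains $t^{+i}$ and no
other immediate successor of $t$. The open sets $[t^{-0}]$ and $[t^{+k}]$, for $k<\kappa$, cover
$\UU$, and each of them contains at most one of the $\kappa$-many distinct points $u_i$. So no
superset of $M_p$ is $\kappa$-Lindel\"of.
\end{proof}

Iliadis~\cite{Ili} proved that there is a universal regular space of each infinite weight, so
the first assertion below is new only in that the universal space is $\SC_\kappa$. For closed
embeddings, compare the recent construction of a universal quasi-Polish space by Gao, Li and
Miao~\cite{GLM}, which concerns second-countable $T_0$ spaces.

\begin{proposition}\label{prop:embed}
Every space $X$ of weight $\leq\kappa$ embeds into $\UU$. If $X$ has a complete system, then
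there is an embedding with closed range.
\end{proposition}

\begin{proof}
Assume that $X\neq\emptyset$. Fix open covers $\U_\alpha=\{U_{\alpha,i}\mid i<\kappa\}$, for
$\alpha<\kappa$, such that $\U_0$ is a basis. If $X$ has a complete system, we can take
$(\U_\alpha)_{\alpha<\kappa}$ to be complete: refine each cover by basic sets, and add the
basis as a further cover.

We define open sets $O_s\subseteq X$ for $s\in S$. Writing $t_\alpha=e^{+\alpha}$, let
\[
O_e=O_{t_\alpha}=X,\qquad O_{t_\alpha^{+i}}=U_{\alpha,i},\qquad
O_{e^{-\alpha}}=O_{t_\alpha^{-i}}=\emptyset\qquad(\alpha,i<\kappa).
\]
Suppose that $O_s$ is defined and $s$ is neither $e$ nor one of the $t_\alpha$. By regularity,
write $O_s=\bigcup_{i<\kappa}O_{s^{+i}}$ with each $O_{s^{+i}}$ open and
$\cl(O_{s^{+i}})\subseteq O_s$. Put $O_{s^{-i}}=X\setminus\cl(O_{s^{+i}})$.

The sets $O_s$ satisfy the relations~\eqref{eq:rel}, with $X$ in place of $\UU$. Hence
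$f(x)=\{s\in S\mid x\in O_s\}$ defines a map $f\colon X\to\UU$ with $f^{-1}([s])=O_s$. Since
the $O_s$ include a basis of $X$, the map $f$ is an embedding.

Suppose now that $(\U_\alpha)_{\alpha<\kappa}$ is complete, and let $u\in\cl(f(X))$. The sets
$O_s$ with $s\in u$ have the finite intersection property, so they generate a filter $\F$ on
$X$. Fix $\alpha<\kappa$. As $O_{t_\alpha^{-0}}=\emptyset$, we have $t_\alpha^{-0}\notin u$.
Then $t_\alpha\in u$ by (U3), and $t_\alpha^{+i}\in u$ for some $i$ by (U1). Thus
$U_{\alpha,i}\in\F$. This shows that $\F$ is Cauchy, so it converges to some $x\in X$. The
image of $\F$ under $f$ converges both to $f(x)$ and to $u$, whence $u=f(x)$.
\end{proof}

\subsection{Relationships}

We now pass from games back to topology. The next theorem answers both parts
of~\cite[Question 5.5]{AMS}. Its proof uses a tree of partial runs, as
in~\cite[Theorem 3.5]{CS}, and describes the complement of the subspace by the nodes at which
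a point drops out of the tree. For the countable counterpart of this idea, see the game
characterization of quasi-Polish spaces in~\cite[Theorem 51]{dB} and~\cite[Section 11]{Chen}.
No disjoint or point-finite refinements are taken, and this is why additivity is not needed.

\begin{theorem}\label{thm:absolute}
Let $X$ be a space of weight $\leq\kappa$. Every $\SFC_\kappa$-subspace $Y$ of $X$ is $\Gd$ in
$X$.
\end{theorem}

\begin{proof}
We may assume that $Y\neq\emptyset$. Fix a basis $\B$ of $X$ of size $\leq\kappa$, covers
$\Sep_\alpha$ of $X$ as in Lemma~\ref{lem:sep}, and a winning strategy $\sigma$ for $\pII$ in
$\fCho_\kappa(Y)$. For $p\in\pre{<\kappa}{\B}$ let $K_p=\bigcap_{\alpha<\leng(p)}p(\alpha)$,
with $K_\emptyset=X$.

We recursively define a tree $T\subseteq\pre{<\kappa}{\B}$ and, for each $p\in T$, a partial
run $r_p$ of $\leng(p)$ rounds following $\sigma$. The run $r_p$ will extend $r_q$ whenever
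$q\subseteq p$, and for all $\alpha<\leng(p)$ we will have:
\begin{enumr}
\item in round $\alpha$ of $r_p$, the set played by $\pI$ is $Y\cap K_{p\res\alpha}$, and the
reply of $\pII$ contains $Y\cap K_{p\res(\alpha+1)}$;
\item $p(\alpha)$ is contained in a member of $\Sep_\alpha$.
\end{enumr}
The empty sequence is in $T$. A sequence $p$ of limit length is in $T$ if and only if all its
proper initial segments are, and in that case $r_p$ is the union of their runs.

Now let $p\in T$ have length $\gamma$. By (i), the set $Y\cap K_p$ is relatively open in the
intersection of the moves of $r_p$. Indeed, it equals this intersection if $\gamma$ is zero or
a limit, and it equals $V_\alpha\cap p(\alpha)$ if $\gamma=\alpha+1$. So for each
$y\in Y\cap K_p$ player $\pI$ may continue $r_p$ with the move $(Y\cap K_p,y)$. Let $V_{p,y}$
be the reply of $\sigma$. Choose $B_{p,y}\in\B$, contained in a member of $\Sep_\gamma$, such
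that
\[
y\in B_{p,y}\qquad\text{and}\qquad Y\cap K_p\cap B_{p,y}\subseteq V_{p,y}.
\]
The immediate successors of $p$ in $T$ are the sequences $p\conc B$ such that $B=B_{p,y}$ for
some $y\in Y\cap K_p$. For each such $B$ we select one such $y$, and obtain $r_{p\conc B}$ by
appending the moves $(Y\cap K_p,y)$ and $V_{p,y}$ to $r_p$. (If $Y\cap K_p=\emptyset$, then $p$
has no successors.) This completes the construction. For $p\in T$, put
\[
Z_p=K_p\setminus\bigcup\{B\in\B\mid p\conc B\in T\}.
\]

\begin{claim}
$X\setminus Y=\bigcup_{p\in T}Z_p$.
\end{claim}

\begin{proof}
Each $y\in Y\cap K_p$ lies in $B_{p,y}$, so $Z_p\cap Y=\emptyset$. Conversely, suppose that
$z\in X$ belongs to no $Z_p$. Then every $p\in T$ with $z\in K_p$ has an immediate successor
$q\in T$ with $z\in K_q$. Since $T$ is closed under limits of length $<\kappa$, we get a branch
$b\in\pre{\kappa}{\B}$ through $T$ with $z\in b(\alpha)$ for all $\alpha$. The union of the
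$r_{b\res\alpha}$ is a run following $\sigma$ in which all $\kappa$ rounds are played. As
$\sigma$ is winning, by (i) there is $y\in Y\cap\bigcap_{\alpha<\kappa}b(\alpha)$. By (ii), the
points $y$ and $z$ lie in a common member of each $\Sep_\alpha$. Hence $z=y\in Y$.
\end{proof}

Each $p(\alpha)$ is a union of $\kappa$-many closed sets. By distributivity, $K_p$ is a union
of at most $\kappa^{|\leng(p)|}\leq\kappa$ closed sets, and therefore so is $Z_p$. Since
$|T|\leq\kappa^{<\kappa}=\kappa$, the claim shows that $X\setminus Y$ is $\Fs$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
For any space $X$ the following are equivalent:
\begin{enuma}
\item $X$ is an $\SFC_\kappa$-space;
\item $X$ has weight $\leq\kappa$ and $\pII$ has a winning tactic in $\fCho_\kappa(X)$;
\item $X$ has weight $\leq\kappa$ and admits a complete system;
\item $X$ has weight $\leq\kappa$ and is $\Gd$ in every space of weight $\leq\kappa$ in which
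it is embedded;
\item $X$ is homeomorphic to a $\Gd$ subset of $\UU$;
\item $X$ is homeomorphic to a closed subset of $\UU$.
\end{enuma}
\end{theorem}

\begin{proof}
The implication (a) $\Rightarrow$ (d) is Theorem~\ref{thm:absolute}, and (d) $\Rightarrow$ (e)
follows from the first part of Proposition~\ref{prop:embed}. Lemmas~\ref{lem:Gdelta}
and~\ref{lem:Ucomplete} give (e) $\Rightarrow$ (c), Lemma~\ref{lem:tactic} gives
(c) $\Rightarrow$ (b), and (b) $\Rightarrow$ (a) is trivial. Finally, (c) $\Rightarrow$ (f) is
the second part of Proposition~\ref{prop:embed}, and (f) $\Rightarrow$ (e) holds because closed
subsets of $\UU$ are $\Gd$.
\end{proof}

If a closed set $C\subseteq\UU$ is $\kappa$-additive, then $\UU$ and $\UU_\kappa$ induce the
same topology on it, and $C$ is closed in $\UU_\kappa\cong\pre{\kappa}{\kappa}$. So the closed
embedding theorem of~\cite{AMS} is the $\kappa$-additive case of (a) $\Rightarrow$ (f).
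Combining Theorems~\ref{thm:U} and~\ref{thm:main} we also answer~\cite[Question 3.9]{CS}.

\begin{corollary}
There is an $\SC_\kappa$-space in which every $\SFC_\kappa$-space, and in particular every
$\SC_\kappa$-space, embeds as a closed subspace.
\end{corollary}

The first part of the next corollary removes additivity from~\cite[Theorem 2.26]{AMS}.

\begin{corollary}\
\begin{enumn}
\item A subspace of an $\SFC_\kappa$-space is $\SFC_\kappa$ if and only if it is $\Gd$.
\item In a space of weight $\leq\kappa$, the $\SFC_\kappa$-subspaces are closed under
intersections of nonempty families of size $\leq\kappa$ and under unions of size $<\kappa$.
\end{enumn}
\end{corollary}

\begin{proof}
Embed the ambient space into $\UU$. By Theorem~\ref{thm:main}, a subset of $\UU$ is
$\SFC_\kappa$ if and only if it is $\Gd$ in $\UU$. Both parts follow, using distributivity and
$\kappa^{<\kappa}=\kappa$ for unions.
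\end{proof}

For completely regular spaces we obtain the analogue of the classical description of Polish
spaces as the second-countable \v{C}ech-complete spaces. The link between complete families of
covers and compactifications is due to Frol\'ik~\cite{Fro}; what is new is condition (a).

\begin{corollary}
For a completely regular space $X$ of weight $\leq\kappa$ the following are equivalent:
\begin{enuma}
\item $X$ is an $\SFC_\kappa$-space;
\item $X$ is $\Gd$ in each of its Hausdorff compactifications;
\item $X$ is homeomorphic to a $\Gd$ subset of $\pre{\kappa}{[0,1]}$ with the product topology;
\item $X$ is $\Gd$ in some compact space.
\end{enuma}
\end{corollary}

\begin{proof}
Assume (a). Let $(\U_\alpha)_{\alpha<\kappa}$ be a complete system on $X$ and let $K$ be a
compactification. Let $O_\alpha$ be the union of the open $W\subseteq K$ such that $W\cap X$ is
contained in a member of $\U_\alpha$. Then $X\subseteq\bigcap_{\alpha<\kappa}O_\alpha$. If $z$
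is in this intersection, then the traces on $X$ of its neighborhoods generate a Cauchy filter.
The limit of this filter in $X$ must be $z$, because $K$ is Hausdorff. This proves (b).

For (b) $\Rightarrow$ (c), embed $X$ into the cube, and note that its closure is a
compactification which is $\Gd$ in the cube. The implication (c) $\Rightarrow$ (d) is trivial.
Finally, assume (d), and cover $X$ as in~\eqref{eq:W}, using the open sets of the compact space
whose intersection is $X$. By compactness, every filter which is Cauchy for these covers has a
cluster point, and this point lies in $X$. Adding the covers from Lemma~\ref{lem:sep} we get a
complete system, so (a) holds by Theorem~\ref{thm:main}.
\end{proof}

\section{Characterizations of $\SC_\kappa$-spaces}

The $\kappa$-additive $\SC_\kappa$-spaces are, up to homeomorphism, the superclosed subsets of
$\pre{\kappa}{\kappa}$, that is, the bodies of pruned ${<}\kappa$-closed
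trees~\cite[Theorem 2.16]{AMS}. By Theorem~\ref{thm:main} and Lemma~\ref{lem:safe}, what
distinguishes $\SC_\kappa$-spaces from arbitrary closed subsets of $\UU$ is the existence of a
safe strategy. We now show that for $\kappa=\omega_1$ this is decided in the first $\omega$
rounds.

Recall that $X$ is \markdef{strong Choquet} if $\pII$ has a strategy for the first $\omega$
rounds which guarantees that $P_\omega\neq\emptyset$. The technique of keeping track of many
finite runs at once is used in~\cite{MS,BK} to build poset and domain representations. For
the analogous phenomenon in games on posets, see~\cite{IY}.

\begin{proposition}\label{prop:omega1}
If $X$ is strong Choquet, then $\pII$ has a safe strategy in the game of length $\omega_1$ on
$X$.
\end{proposition}

\begin{proof}
Let $\sigma$ witness that $X$ is strong Choquet. A \emph{record} is a finite run $r$ following
$\sigma$ which is either empty or ends with a move of $\pII$. We write $V(r)$ for that move,
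and $V(\emptyset)=X$. Fix $h\colon\omega_1\to\omega_1\times\omega_1$ such that, whenever
$\delta<\omega_1$ is zero or a limit, each pair of ordinals below $\delta+\omega$ equals
$h(\delta+n)$ for infinitely many $n\in\omega$.

In round $\alpha$, player $\pII$ chooses an open $O_\alpha\subseteq X$ with
$U_\alpha=P_\alpha\cap O_\alpha$ and a record $r_\alpha$ with $x_\alpha\in V(r_\alpha)$. Player
$\pII$ then sets $W_\alpha=O_\alpha\cap V(r_\alpha)$ and plays $P_\alpha\cap W_\alpha$. Thus
$P_\alpha=\bigcap_{\eta<\alpha}W_\eta$ for all $\alpha$. The record is chosen as follows. If
$h(\alpha)=(\beta,\eta)$ with $\beta,\eta<\alpha$, then
$x_\alpha\in P_\alpha\subseteq V(r_\beta)\cap W_\eta$. In this case $r_\alpha$ is $r_\beta$
followed by the move $(V(r_\beta)\cap W_\eta,x_\alpha)$ and the reply of $\sigma$. Otherwise
$r_\alpha=\emptyset$.

Suppose that the run reaches a limit $\gamma<\omega_1$. By the choice of $h$, for all
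$\beta,\eta<\gamma$ there is $\alpha<\gamma$ such that $r_\alpha$ properly extends $r_\beta$
and $V(r_\alpha)\subseteq W_\eta$. Enumerate $\gamma$ as $\{\eta_n\mid n\in\omega\}$. We can
then choose ordinals $\alpha_n<\gamma$ such that $r_{\alpha_{n+1}}$ properly extends
$r_{\alpha_n}$ and $V(r_{\alpha_{n+1}})\subseteq W_{\eta_n}$. The union of these records is an
infinite run following $\sigma$, so
$\emptyset\neq\bigcap_{n}V(r_{\alpha_n})\subseteq\bigcap_nW_{\eta_n}=P_\gamma$.
\end{proof}

\begin{theorem}\label{thm:SC}
For any space $X$ the following are equivalent:
\begin{enuma}
\item $X$ is an $\SC_\kappa$-space;
\item $X$ is homeomorphic to a closed subset of $\UU$ on which $\pII$ has a safe strategy.
\end{enuma}
If $\kappa=\omega_1$, they are also equivalent to:
\begin{enumerate}[label={\upshape(c)},leftmargin=2pc]
\item $X$ is homeomorphic to a closed subset of $\UU$ which is strong Choquet.
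\end{enumerate}
\end{theorem}

\begin{proof}
A winning strategy in $\Cho_\kappa(X)$ is safe and also wins the fair game, so
(a) $\Rightarrow$ (b) follows from Theorem~\ref{thm:main}. The converse follows from
Theorem~\ref{thm:main} and Lemma~\ref{lem:safe}. Clearly (b) implies (c), and
Proposition~\ref{prop:omega1} gives the converse for $\kappa=\omega_1$.
\end{proof}

Table~\ref{tab} compares the additive theory with the general one.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Class & $\kappa$-additive members & All members\\ \hline
weight $\leq\kappa$ & subsets of $\pre{\kappa}{\kappa}$ & subsets of $\UU$\\
$\SFC_\kappa$ & closed subsets of $\pre{\kappa}{\kappa}$ & closed subsets of $\UU$\\
$\SC_\kappa$, $\kappa=\omega_1$ & superclosed subsets of $\pre{\kappa}{\kappa}$ &
strong Choquet closed subsets of $\UU$
\end{tabular}
\medskip
\caption{The classes up to homeomorphism. For the middle column see~\cite{AMS}.}\label{tab}
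\end{table}

\section{Closed images of $\pre{\kappa}{2}$}

Every nonempty $\kappa$-perfect $\SC_\kappa$-space $X$ admits a continuous injection
$\pre{\kappa}{2}\to X$ \cite[Proposition 3.1]{CS}, and \cite[Question 3.2]{CS} asks whether its
range can be taken closed. The answer is positive if $X$ is
$\kappa$-additive~\cite[Theorem 3.6]{AMS}. In contrast with the preceding sections, here
additivity cannot always be dropped.

\begin{theorem}\label{thm:perfect}
The following are equivalent:
\begin{enuma}
\item for every nonempty $\kappa$-perfect $\SC_\kappa$-space $X$ there is a continuous
injection $\pre{\kappa}{2}\to X$ with closed range;
\item $\kappa$ is not weakly compact.
\end{enuma}
\end{theorem}

The implication (b) $\Rightarrow$ (a) is an immediate consequence of the results
of~\cite{AMS}. By Fact~\ref{fact}(1) and (3) the space $X_\kappa$ is homeomorphic to
$\pre{\kappa}{2}$, and the identity $X_\kappa\to X$ is a continuous bijection. For the converse
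we add limit points to $\pre{\kappa}{\kappa}$ along maximal almost disjoint families, in the
style of the Mr\'owka--Isbell spaces.

Let $t\in\pre{\delta}{\kappa}$, where $\delta<\kappa$ has cofinality $\omega$. A
\markdef{$t$-sequence} is a countably infinite set $a\subseteq\pre{\delta+1}{\kappa}$ such that
no element of $a$ extends $t$, while for each $\xi<\delta$ all but finitely many elements of
$a$ extend $t\res\xi$. Note that $a$ determines $t$; we write $t=t(a)$. Fix a maximal family
$\A_t$ of $t$-sequences with pairwise finite intersections. Since
$|\A_t|\leq\kappa^\omega=\kappa$, we can also fix pairwise disjoint sets
$D_a\subseteq\{t\conc i\mid i<\kappa\}$ of size $\kappa$, for $a\in\A_t$. Let $\A$ be the union
of all the $\A_t$, so that $|\A|\leq\kappa$.

The underlying set of our space is the disjoint union
\[
\Psi=\pre{\kappa}{\kappa}\cup\A.
\]
Put $t(x)=x$ for $x\in\pre{\kappa}{\kappa}$, and call $\leng(t(x))$ the \markdef{level} of a
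point $x\in\Psi$. For $s\in\pre{\leq\kappa}{\kappa}$, the \markdef{cone}
$C_s=\{x\in\Psi\mid s\subseteq t(x)\}$ is said to have length $\leng(s)$. Cones of the same
length are equal or disjoint, and a cone of length $\xi$ contains no point of level $<\xi$. For
$a\in\A$, and for $E\subseteq a\cup D_a$ with $|E|<\kappa$ and $E\cap a$ finite, let
\[
B(a,E)=\{a\}\cup\bigcup\{C_s\mid s\in(a\cup D_a)\setminus E\}.
\]
A set $U\subseteq\Psi$ is open if it contains a cone of successor length around each
$x\in U\cap\pre{\kappa}{\kappa}$, and a set $B(a,E)$ for each $a\in U\cap\A$. Let $\B$ consist of
the cones of successor length and the sets $B(a,E)$, so that $|\B|=\kappa$.

If $a\in\A$ has level $\delta$, then:
\begin{enumerate}[label={\upshape($\Psi$\arabic*)},leftmargin=3pc]
\item every cone of length $\delta+1$ is contained in or disjoint from $B(a,E)$;
\item for $\xi<\delta$, the set $B(a,E)\setminus C_{t(a)\res\xi}$ is a finite union of cones
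$C_s$ with $s\in a$, and so it is empty for a suitable $E$;
\item if $a'\neq a$ also has level $\delta$, then $(a\cup D_a)\cap(a'\cup D_{a'})$ is finite.
\end{enumerate}
The first two are immediate. So is the third when $t(a)=t(a')$. Otherwise choose $\xi<\delta$
with $t(a)\res\xi\neq t(a')\res\xi$. All but finitely many elements of $a\cup D_a$ extend
$t(a)\res\xi$, and likewise for $a'$, which gives ($\Psi$3).

\begin{lemma}\label{lem:Psi1}
The family $\B$ is a clopen basis of $\Psi$, and $\Psi$ is a $\kappa$-perfect regular
Hausdorff space.
\end{lemma}

\begin{proof}
Cones of successor length are open by ($\Psi$2). Hence the sets $B(a,E)$ are open too, and $\B$
is a basis.

Let $s$ have successor length and let $x\notin C_s$. If $x\in\pre{\kappa}{\kappa}$, then
$C_{x\res\leng(s)}$ misses $C_s$. Suppose that $x=a\in\A$ has level $\delta$. If $s$ and $t(a)$
are incomparable, then some $B(a,E)$ misses $C_s$ by ($\Psi$2). Otherwise $t(a)\subsetneq s$,
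and we can take $E=D_a\cap\{s\res(\delta+1)\}$. So $C_s$ is closed.

Now let $a$ have level $\delta$ and let $x\notin B(a,E)$ have level $\delta'$. If
$\delta'>\delta$, then $C_{t(x)\res(\delta+1)}$ misses $B(a,E)$ by ($\Psi$1). If
$\delta'=\delta$, then some $B(x,E')$ misses $B(a,E)$ by ($\Psi$3). If $\delta'<\delta$, then
by ($\Psi$2) the set $B(a,E)$ is covered by finitely many cones of successor length
$>\delta'$. These are closed and omit $x$. So $B(a,E)$ is closed.

Distinct points $x,y$ are separated by a cone of successor length if $t(x)\neq t(y)$, and by
$B(x,\emptyset)$ otherwise. Thus $\Psi$ is regular and Hausdorff. Finally, the intersection of
fewer than $\kappa$ neighborhoods of a point always contains a cone of length $<\kappa$, so
$\Psi$ is $\kappa$-perfect.
\end{proof}

\begin{lemma}\label{lem:Psi2}
Every subfamily of $\B$ with the finite intersection property has nonempty intersection.
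Consequently, $\Psi$ is an $\SC_\kappa$-space.
\end{lemma}

\begin{proof}
Extend the given family $\mathcal{C}$ to an ultrafilter $\F$ on $\Psi$. The sequences $s$ of
successor length with $C_s\in\F$ form a chain. Let $t\in\pre{\leq\kappa}{\kappa}$ be its union.
For $s$ of successor length we have $C_s\in\F$ if and only if $s\subseteq t$. In particular,
every cone in $\mathcal{C}$ contains the nonempty set $C_t$.

Let $B(a,E)\in\mathcal{C}$, where $a$ has level $\delta$. If $\leng(t)>\delta$, then
$C_t\subseteq C_{t\res(\delta+1)}\subseteq B(a,E)$ by ($\Psi$1). If $\leng(t)\leq\delta$, then
$\F$ contains no cone of length $\delta+1$. By ($\Psi$2) it contains $C_{t(a)\res\xi}$ for all
$\xi<\delta$, so $t(a)=t$. This second case occurs for at most one $a$, since by ($\Psi$3) two
such sets with different centers meet in a finite union of cones of length $\delta+1$. If the
second case occurs for $a$, then $a\in\bigcap\mathcal{C}$, because $a\in C_t$. Otherwise
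$C_t\subseteq\bigcap\mathcal{C}$.

Player $\pII$ now wins $\Cho_\kappa(\Psi)$ by playing $P_\alpha\cap B_\alpha$, for any
$B_\alpha\in\B$ with $x_\alpha\in P_\alpha\cap B_\alpha\subseteq U_\alpha$. Indeed, for limit
$\gamma\leq\kappa$ the set $P_\gamma$ is the intersection of
$\{B_\alpha\mid\alpha<\gamma\}$, and this family has the finite intersection property.
\end{proof}

In view of Fact~\ref{fact}(4), the next proposition completes the proof of
Theorem~\ref{thm:perfect}.

\begin{proposition}
If $f\colon\pre{\kappa}{2}\to\Psi$ is a continuous injection with closed range $K$, then $K$ is
not $\kappa$-Lindel\"of.
\end{proposition}

\begin{proof}
Here $\Nbhd_v$ denotes a basic open subset of $\pre{\kappa}{2}$. Since $f$ is injective and
$|\A|\leq\kappa$, each $f(\Nbhd_v)$ contains at least two points of $\pre{\kappa}{\kappa}$.

By recursion on the length of $r\in\pre{<\omega}{2}$ we choose
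$v_r\in\pre{<\kappa}{2}$ and $s_r\in\pre{<\kappa}{\kappa}$, starting from
$v_\emptyset=s_\emptyset=\emptyset$, such that:
\begin{enumr}
\item $f(\Nbhd_{v_r})\subseteq C_{s_r}$;
\item $v_{r\conc0}$ and $v_{r\conc1}$ extend $v_r$, while $s_{r\conc0}$ and $s_{r\conc1}$ are
distinct extensions of $s_r$;
\item all $s_r$ with $\leng(r)=n$ have the same length $\delta_n$.
\end{enumr}
To pass from $n$ to $n+1$, pick two points of $\pre{\kappa}{\kappa}$ in each $f(\Nbhd_{v_r})$.
Restrict them to a successor ordinal $\delta_{n+1}>\delta_n$ at which all these pairs have
already split, and use the continuity of $f$.

Let $\delta=\sup_n\delta_n$. For $b\in\pre{\omega}{2}$ let
$t_b=\bigcup_ns_{b\res n}\in\pre{\delta}{\kappa}$ and
\[
J_b=\{i<\kappa\mid K\cap C_{t_b\conc i}\neq\emptyset\}.
\]
If $v=\bigcup_nv_{b\res n}$, then $f(\Nbhd_v)\subseteq C_{t_b}$, so $J_b\neq\emptyset$. Let
$b_n$ be the sequence which differs from $b$ exactly at $n$.

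\begin{claim}\label{claim:hit}
If $i_n\in J_{b_n}$ for all $n\in\omega$, then some $a\in K\cap\A_{t_b}$ contains infinitely
many of the sequences $t_{b_n}\conc i_n$.
\end{claim}

\begin{proof}
The $t_{b_n}$ are pairwise distinct and different from $t_b$, and
$t_{b_n}\res\delta_n=t_b\res\delta_n$. So $\{t_{b_n}\conc i_n\mid n\in\omega\}$ is a
$t_b$-sequence. By maximality it has infinite intersection with some $a\in\A_{t_b}$. Then every
$B(a,E)$ meets $K$, and $a\in K$ because $K$ is closed.
\end{proof}

\begin{claim}\label{claim:unb}
Each $J_b$ is unbounded in $\kappa$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:hit} there is $a\in K\cap\A_{t_b}$. Given $\alpha<\kappa$, the set
\[
H=\{a\}\cup\bigcup\{C_{t_b\conc i}\mid i\geq\alpha\text{ and }t_b\conc i\in D_a\}
\]
is an intersection of countably many sets $B(a,E)$. As $\pre{\kappa}{2}$ is $\kappa$-additive,
$f^{-1}(H)$ is a nonempty open set, hence infinite. So $H$ contains a point of $K$ other than
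$a$, and $J_b$ has an element $\geq\alpha$.
\end{proof}

Fix $b$, and suppose that $|K\cap\A_{t_b}|<\kappa$. Then there is $\alpha<\kappa$ such that
$s(\delta)<\alpha$ whenever $s\in a\in K\cap\A_{t_b}$. By Claim~\ref{claim:unb} we can choose
$i_n\in J_{b_n}$ above $\alpha$ for all $n$, and this contradicts Claim~\ref{claim:hit}. Hence
$|K\cap\A_{t_b}|=\kappa$.

On the other hand, every $x\in\Psi$ has a neighborhood containing at most one point of
$\A_{t_b}$. If $\delta'$ is the level of $x$, take $C_{t(x)\res(\delta+1)}$ when
$\delta'>\delta$, take $B(x,\emptyset)$ when $\delta'=\delta$, and take the complement of
$C_{t_b\res(\delta'+1)}$ when $\delta'<\delta$. Fewer than $\kappa$ of these neighborhoods
cannot cover $K$.
\end{proof}

We note that \cite[Question 3.2]{CS} is worded for the larger class of $\kappa$-Choquet spaces,
defined by the game in which no points are played. The space $\Psi$ refutes that version too
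when $\kappa$ is weakly compact. The positive half of Theorem~\ref{thm:perfect}, like
\cite[Theorem 3.6]{AMS}, concerns only $\SC_\kappa$-spaces.

\section{Final remarks and open questions}

The equivalences in Theorem~\ref{thm:main} use the hypothesis $\kappa^{<\kappa}=\kappa$ only in
the last paragraph of the proof of Theorem~\ref{thm:absolute}. The hypothesis cannot simply be
omitted there. Suppose that $\kappa$ is regular and $\omega<\kappa<2^{\aleph_0}$, and let
$Y\subseteq\mathbb{R}$ be a Bernstein set. Player $\pII$ wins $\fCho_\kappa(Y)$ by making sure
that $P_\omega$ has at most one point. However, $\mathbb{R}\setminus Y$ has size $2^{\aleph_0}$
and contains only countable closed sets, so $Y$ is not $\Gd$. In particular, for
$\kappa=\omega_1$ Theorem~\ref{thm:absolute} is equivalent to the continuum hypothesis.

The equivalence of (a) and (b) in Theorem~\ref{thm:main} was known for $\kappa$-additive
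spaces~\cite[Corollary 5.17]{AMS}, and its classical analogue for second-countable $T_1$ spaces
is due to Dorais and Mummert~\cite[Theorem 1.3]{DM}. The discussion preceding
\cite[Corollary 5.17]{AMS} indicates that an example of Debs can be adapted to separate
strategies from tactics on a non-additive space of weight $\kappa$, in either game.
Theorem~\ref{thm:main} shows that for the fair game there is no regular Hausdorff example, at
least when a tactic is given the set $U_\alpha$ actually played, as it is here. We make no such
claim for $\Cho_\kappa(X)$.

One may wonder whether complete systems can be replaced by complete uniformities. Indeed,
\cite[Question 5.18]{AMS} asks if all $\SFC_\kappa$-spaces are completely uniformizable. This
already fails for $\SC_\kappa$-spaces, and for two different reasons.

\begin{example}
(1) The ordinal $\omega_1$ with the order topology has a basis of size $\omega_1\leq\kappa$
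consisting of compact open sets. Player $\pII$ wins $\Cho_\kappa(\omega_1)$ by playing traces of
such sets. It is classical that $\omega_1$ has no compatible complete uniformity. Indeed, given
an entourage $E$, choose for each $\alpha>0$ some $g(\alpha)<\alpha$ with
$(g(\alpha),\alpha]\subseteq E[\alpha]$. By Fodor's lemma $g$ has a constant value $\beta$ on
an unbounded set, so any two points above $\beta$ lie in a common $E[\alpha]$. Hence the filter
of tails is Cauchy for the uniformity, but it does not converge.

(2) The space $\UU$ is not uniformizable at all. By Proposition~\ref{prop:embed} it contains
Mysior's regular space~\cite{Mys}, which has weight $2^{\aleph_0}\leq\kappa$ and is not
completely regular.
\end{example}

Our description of $\SC_\kappa$-spaces is complete only for $\kappa=\omega_1$, since condition
(b) of Theorem~\ref{thm:SC} still refers to a transfinite game.

\begin{question}
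For $\kappa>\omega_1$, is there a combinatorial property of closed subsets of $\UU$, analogous
to being superclosed, which characterizes the $\SC_\kappa$-spaces up to homeomorphism?
\end{question}

Finally, Fact~\ref{fact}(2) characterizes $\UU_\kappa$, but says nothing about the weaker
topology.

\begin{question}
Is there a natural topological characterization of $\UU$?
\end{question}

\end{document}
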